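\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hd}{\mathbb{H}^{d}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\lap}{\triangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Length spectrum without the trace formula]
{On the length spectrum of hyperbolic manifolds, without the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Kelmer's theorem that the length spectra of two even
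dimensional hyperbolic manifolds of finite volume cannot differ in only finitely
many places. An identity for characteristic polynomials reduces the problem to the
scalar Green function of hyperbolic space. The proof uses neither the trace formula
nor the spectral decomposition, and it needs no assumption on the cusps. We also give
a short proof of Kelmer's theorem on the poles of Eisenstein series, with a better
threshold in dimensions greater than two.
\end{abstract}

\maketitle

\section*{Introduction}
Bhagwat and Rajan \cite{BR} proved that if the length spectra of two compact even
dimensional hyperbolic manifolds agree outside a finite set, then they agree
everywhere. Kelmer \cite[Theorem 1]{Kelmer} extended this to finite volume, assuming
that the cusps are neat, meaning that their stabilizers consist of translations. His
deduction is short, but it rests on two substantial results. One is the determination
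by Gon and Park \cite{GP} of the divisors of the Selberg Zeta functions attached to
differential forms, which requires the trace formula for noncompact quotients and the
Fourier transform of weighted orbital integrals. The other is M\"uller's theorem
\cite{Muller89} on the poles of the corresponding scattering determinants. In this
note we prove the theorem without either of them.

Throughout, $\G$ is a torsion free lattice in $G=\SO_0(d,1)$ and $X=\G\bs\Hd$. We
write $\m_\G(\ell)$ for the number of oriented primitive closed geodesics of length
$\ell$ in $X$, and we set $n=d-1$ and $\rho=n/2$.

\begin{thm}\label{t:1}
Let $d$ be even and let $\G_1,\G_2<G$ be torsion free lattices. If
$\m_{\G_1}(\ell)=\m_{\G_2}(\ell)$ outside a finite set of $\ell$, then
$\m_{\G_1}=\m_{\G_2}$.
\end{thm}

Differential forms enter the earlier proofs in order to cancel a weight depending on
the holonomy of a geodesic. We cancel it instead with the coefficients of the
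characteristic polynomial of $\gamma\in\SO_0(d,1)$. These are characters of finite
dimensional representations of $G$, which define flat bundles over $X$. On such a
bundle the Laplacian is locally the scalar one, and its Green function is explicit.
Moreover, we never locate any poles. We only need to know that a nonreal horizontal
progression contains few of them, so the identity and parabolic terms need not be
evaluated. The analytic tools are elliptic regularity, the analytic Fredholm theorem,
the Blaschke condition, and classical facts on hypergeometric, Bessel and Epstein
functions.

Our second result is independent of the first. Suppose that $X$ has $\kappa\geq1$
cusps, and let $\varphi(s)$ be the determinant of the scattering matrix of its
spherical Eisenstein series. The poles of $\varphi$ are the reflections under
$s\mapsto n-s$ of its zeroes $\beta+i\gamma$. Counting these zeroes with
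multiplicity, put
\[
N(\alpha,T)=\sum_{\beta>\alpha,\ |\gamma|<T}(\beta-\alpha).
\]

\begin{thm}\label{t:2}
Let $d\geq2$ and $\alpha_1=d-\frac32+\frac1{2d}$. The real parts of the zeroes of
$\varphi$ are bounded above, and for large $T$ the following hold.
\begin{enumerate}
\item $N(\rho,T)=\frac{\kappa(d-1)}{2\pi}T\log T+A_\G T+O(\log T)$ for a constant
$A_\G$.
\item $N(\alpha,T)\ll T\min\{\log(2+\frac1{\alpha-\alpha_1}),\log\log T\}$ for all
$\alpha\geq\alpha_1$.
\end{enumerate}
\end{thm}

This is due to Selberg \cite{Selberg} for $d=2$. For general $d$ it is
\cite[Theorem 3]{Kelmer}, which has $d-\frac54\geq\alpha_1$ in place of $\alpha_1$.
See \cite{Bon} for a version of (1) in variable curvature. We do not revisit the
partial results of \cite[Theorem 2]{Kelmer} on infinite exceptional sets.

\begin{rem}
The last step in the proof of Theorem \ref{t:1} is Kelmer's. He uses the weight
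$(1-e^{-\ell})^{-1}$ to produce too many poles from one exceptional length, and we
only observe that a single row of them suffices. The flat Laplacian for nonunitary
twists was studied by M\"uller \cite{Muller11}. Zeta functions with such twists have
been continued by Spilioti \cite{Spilioti} and Deitmar \cite{Deitmar} for compact
manifolds, by Fedosova and Pohl \cite{FP} for surfaces, and by Pfaff \cite{Pfaff} in
odd dimensions with neat cusps. Studying a Zeta function through the Green function on
the diagonal is a standard method \cite{Patterson,BJP}. So is the gluing of resolvents
\cite{GZ}, which we use in a form close to an identity of Vodev \cite{Vodev}. The proof
of Theorem \ref{t:2} keeps the plan of \cite{Selberg,Kelmer}, namely Littlewood's
formula and a mean square estimate, and shortens both steps.
\end{rem}

\section{Twisted Zeta functions}
\subsection{The twisted series}
We use coordinates $z=(x,y)\in\R^n\times\R^+$ on $\Hd$. A hyperbolic $\gamma\in\G$ is
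conjugate in $G$ to a map $(x,y)\mapsto e^{\ell_\gamma}(m_\gamma x,y)$ with
$\ell_\gamma>0$ and $m_\gamma\in\SO(n)$. Its centralizer in $\G$ is generated by a
primitive element, whose length we denote by $\ell^0_\gamma$. For a finite dimensional
complex representation $(\tau,V)$ of $G$ and large $\Re(s)$, let
\[
W_\G(\tau,s)=\sum_{[\gamma]}
\frac{\ell^0_\gamma\,\tr\tau(\gamma)\,e^{-s\ell_\gamma}}
{\det(1-e^{-\ell_\gamma}m_\gamma)},
\]
summed over all hyperbolic conjugacy classes. This is the logarithmic derivative of the
Selberg Zeta function twisted by $\tau$. In Section \ref{s:cont} we prove the
following.

\begin{prop}\label{p:W}
The function $W_\G(\tau,s)$ continues meromorphically to
$\Omega=\C\setminus\frac12\Z$. For any $s_1\notin\R$, the positive integers $a$ for
which $s_1-a$ is a pole satisfy $\sum 1/a<\infty$.
\end{prop}

\subsection{Removing the holonomy}
Let $\tau_k$ be the representation of $G$ on $\bigwedge^k\C^{d+1}$. The next lemma is
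the only place where the parity of $d$ matters.

\begin{lem}\label{l:identity}
If $d$ is even and $\Re(s)$ is large, then
\begin{equation}\label{e:identity}
\sum_{[\gamma]}\frac{\ell^0_\gamma e^{-s\ell_\gamma}}{1-e^{-\ell_\gamma}}
=\sum_{\substack{k,p,q,r\geq0\\ k+p+q+r\leq d-2}}(-1)^k\,W_\G(\tau_k,s+k+p+2r).
\end{equation}
\end{lem}
\begin{proof}
Write $\ell=\ell_\gamma$ and $m=m_\gamma$. The eigenvalues of $\gamma$ on $\C^{d+1}$
are $e^{\pm\ell}$ and those of $m$, so
\[
\frac{\det(1-tm)}{1-t}
=\frac{\sum_k(-t)^k\tr\tau_k(\gamma)}{(1-t)(1-te^{\ell})(1-te^{-\ell})}.
\]
Since $n$ is odd, $m$ has the eigenvalue $1$, and the left side is a polynomial of
degree $d-2$. It therefore equals the Taylor series of the right side truncated at
that degree. Setting $t=e^{-\ell}$ in this polynomial gives
\[
\frac{\det(1-e^{-\ell}m)}{1-e^{-\ell}}
=\sum_{k+p+q+r\leq d-2}(-1)^k\tr\tau_k(\gamma)\,e^{-(k+p+2r)\ell}.
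\]
Multiply by $\ell_\gamma^0e^{-s\ell}/\det(1-e^{-\ell}m)$ and sum over $[\gamma]$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}
Suppose that $\Delta\m=\m_{\G_1}-\m_{\G_2}$ has finite nonempty support, with largest
element $\ell_1$, and put $s_1=2\pi i/\ell_1$. The left sides of \eqref{e:identity}
for the two lattices differ by
\[
\sum_\ell\Delta\m(\ell)\sum_{j\geq1}\frac{\ell e^{-sj\ell}}{1-e^{-j\ell}}
=\sum_\ell\Delta\m(\ell)\sum_{a\geq0}\frac{\ell}{e^{(s+a)\ell}-1}.
\]
This function is meromorphic on $\C$, with residue $\Delta\m(\ell_1)\neq0$ at $s_1-a$
for every integer $a\geq0$. Consider the positive integers $a$ for which $s_1-a$ is a
pole of one of the finitely many functions $W_{\G_i}(\tau_k,s)$. The shifts in
\eqref{e:identity} lie in $[0,2d-4]$, so any $2d$ consecutive positive integers
include such an $a$. Hence $\sum1/a$ diverges, contrary to Proposition \ref{p:W}.
\qed

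\section{Continuation of the twisted series}\label{s:cont}
We will express $W_\G(\tau,s)$ through the resolvent of the Laplacian, and show that
the poles of the resolvent far to the left are reflections of zeroes of a bounded
holomorphic function. If $X$ is compact, all terms involving cusps are to be omitted.

\subsection{The Green function}
Let $\lap=-y^2(\partial_y^2+\sum\partial_{x_j}^2)+(n-1)y\partial_y$ and
$\lap_s=\lap-s(n-s)$. For $z=(x,y)$ and $w=(x',y')$ put $r=|z-w|^2/4yy'$. The Green
function of $\lap_s$ on $\Hd$ is (see \cite{Patterson,GZ})
\begin{align}
Q_s(z,w)&=\frac{\Gamma(s)\,(4r)^{-s}}{2\pi^{\rho}\,\Gamma(s-\rho+1)}\,
{}_2F_1\big(s,s-\rho+\tfrac12;2s-n+1;-\tfrac1r\big)\label{e:Q1}\\
&=\frac{(4\pi)^{-d/2}\,\Gamma(s)}{\Gamma(s-\rho+\frac12)}
\int_0^1\frac{(t-t^2)^{s-\rho-1/2}}{(t+r)^s}\,dt.\label{e:Q2}
\end{align}
The first formula defines a holomorphic family of locally integrable fundamental
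solutions for $s\in\Omega$. The second is Euler's integral, which we use for
$\Re(s)>\rho$. In that range, integrating over a horosphere gives the Green function
for functions of $y$ alone,
\begin{equation}\label{e:horo}
\int_{\R^n}Q_s(z,w)\,dx=\frac{y^s(y')^{n-s}}{2s-n},\qquad y\leq y'.
\end{equation}

A \emph{section} is a function $u:\Hd\to V$ with $u(\gamma z)=\tau(\gamma)u(z)$ for
$\gamma\in\G$. The operator $\lap_s$ acts on sections componentwise. Give $V$ a
Hermitian norm invariant under the stabilizer of $o=(0,1)$, and choose $\mu\geq0$ with
$\norm{\tau(g)}\ll e^{\mu\dist(o,go)}$. The pointwise norm
$|u|(go)=\norm{\tau(g)^{-1}u(go)}$ of a section is $\G$-invariant, and boundedness and
$L^2(X)$ will refer to it. Fix a real $s_0\in\Omega$ with $s_0>n+\mu+2\dim V$.

\begin{lem}\label{l:R}
For $\Re(s)\geq s_0$, the operator $R_sf(z)=\int_{\Hd}Q_s(z,w)f(w)\,dw$ has norm
$O(|s|^\rho)$ on bounded sections and on $L^2(X)$. For bounded $f$, it gives the only
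bounded solution of $\lap_su=f$.
\end{lem}
\begin{proof}
As $t-t^2\leq t+r$, formula \eqref{e:Q2} gives $|Q_s|\ll|s|^\rho Q_{s_0}$. Thus
$|R_sf|$ is at most $O(|s|^\rho)$ times the convolution of $|f|$ with
$Q_{s_0}e^{\mu\dist}$. This kernel is integrable, since $Q_{s_0}\ll e^{-s_0\dist}$ at
infinity, and the bounds follow. If $\lap_su=0$, the mean of $u$ over the sphere of
radius $t$ about $z$ is $u(z)$ times the spherical function, which is asymptotic to a
nonzero multiple of $e^{(s-n)t}$. If $|u|$ is bounded this mean is $O(e^{\mu t})$, so
$u(z)=0$.
\end{proof}

The kernel of $R_s$ on $X$ is $R_s(z,w)=\sum_{\gamma\in\G}Q_s(z,\gamma w)\tau(\gamma)$.

\subsection{The cusps}
Each cusp is treated in its own coordinates, and we omit the index of the cusp. After
conjugation in $G$, the cusp is at $\infty$ with stabilizer $\G_\infty$, and the sets
$\G_\infty\bs\{y>1\}$ embed disjointly in $X$. Removing their parts $y>Y$ leaves a
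compact set $X_Y$. The group $\G_\infty$ acts freely and cocompactly on $\R^n$ by
Euclidean motions, and it contains a lattice $\Lambda$ of translations with finite
index. If $n_x$ is translation by $x$, then $\tau(n_x)=\exp(\sum x_jN_j)$ with
commuting nilpotent $N_j$. Lemma \ref{l:R} also holds with $\G_\infty$ in place of
$\G$, and we call the resulting operator $R^\infty_s$.

\begin{lem}\label{l:cusp}
Let $B$ be a compact box in $\R^n\times[0,\infty)$, and let $S$ be the finite set of
$\gamma\in\G_\infty$ with $\gamma B\cap B\neq\emptyset$. Then
\[
\sum_{\gamma\in\G_\infty\setminus S}Q_s(z,\gamma w)\tau(\gamma)=(yy')^sF_s(z,w),
\]
where $F_s\in C^\infty(B\times B)$ continues holomorphically to $s\in\Omega$. In
particular, $R_s^\infty:L^2_{\rm comp}\to H^2_{\rm loc}$ continues holomorphically to
$\Omega$.
\end{lem}
\begin{proof}
By \eqref{e:Q1} we have $Q_s(z,w)=(yy')^s|z-w|^{-2s}h_s(yy'/|z-w|^2)$ with $h_s$
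analytic on $[0,\infty)$, so each term has the stated form. Splitting into cosets of
$\Lambda$, it remains to sum $(yy')^{-s}Q_s(z,n_\lambda w)\tau(n_\lambda)$ over large
$\lambda\in\Lambda$. For any $M$, Taylor expansion at $\lambda=\infty$ writes this
summand as a finite sum of terms $b(s,z,w)p(\lambda)|\lambda|^{-2s-2j}$ and a
remainder. Here $j\in\Z$, $p$ is a monomial, and $b$ is polynomial in $z,w$ and
holomorphic on $\Omega$. The remainder and its derivatives in $z,w$ are
$O(|\lambda|^{-2\Re(s)-M})$, hence summable for $2\Re(s)+M>n$. Finally, the Epstein
series $\sum_{\lambda\neq0}p(\lambda)|\lambda|^{-2s}$ continues to $\C$ with at most
one pole, at $2s=n+\deg p$ \cite[Chapter I, \S5]{Siegel}.
\end{proof}

Next we solve $\lap_su=0$ in a cusp. The function $\tau(n_x)^{-1}u$ is
$\Lambda$-periodic, so $u=\tau(n_x)\sum_\xi u_\xi(y)e^{i\xi\cdot x}$, and the equation
becomes
\begin{equation}\label{e:ode}
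-y^2u_\xi''+(n-1)yu_\xi'+y^2A_\xi u_\xi=s(n-s)u_\xi,
\end{equation}
where $A_\xi=\sum_j(\xi_j-iN_j)^2$. This is Bessel's equation with a matrix parameter.
For $\xi\neq0$ the binomial series defines $\sqrt{A_\xi}$ as $|\xi|$ plus a nilpotent
matrix of bounded norm, and functions of it are given by finite Taylor series. A
fundamental pair of solutions is
\[
k_\xi(s,y)=y^\rho K_{s-\rho}(y\sqrt{A_\xi}),\qquad y^\rho I_{s-\rho}(y\sqrt{A_\xi}),
\]
and we note that $k_\xi(n-s,y)=k_\xi(s,y)$. For $\xi=0$ the matrix $A_0$ is nilpotent,
and a fundamental pair is $k_0(s,y)$, $k_0(n-s,y)$, where
\[
k_0(s,y)=y^{n-s}\sum_{0\leq j<\dim V}\frac{(y^2A_0/4)^j}{j!\,(1+\rho-s)_j}.
\]
These matrices all commute and are holomorphic in $s$ on $\Omega\cup\{\Re(s)>s_0\}$.
The Wronskians of the two pairs are $y^{n-1}$ and $(2s-n)y^{n-1}$.

Call $u$ \emph{$s$-outgoing} if, high in every cusp, $u_\xi=k_\xi(s,y)c_\xi$ for all
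$\xi$, with constant vectors $c_\xi$. This is equivalent to
$k_\xi u_\xi'=k_\xi'u_\xi$, so it is preserved by analytic continuation in $s$.

For $s$ in a given disc and $Y$ large enough, there is $c>0$ such that
\begin{equation}\label{e:decay}
J_\xi(y):=k_\xi(s,y)k_\xi(s,Y)^{-1}=O(e^{-cy}),\qquad \xi\neq0,\quad y\geq Y,
\end{equation}
uniformly in $s$ and $\xi$. Indeed, $K_\nu(t)\sim\sqrt{\pi/2t}\,e^{-t}$ gives
$K_\nu(ty)/K_\nu(tY)\ll e^{-(y-Y)\Re(t)}$ on a disc of small fixed radius about
$t=|\xi|$, and Cauchy's estimates bound the Taylor coefficients.

It follows that for $\Re(s)>s_0$, \emph{a solution in the cusps is $s$-outgoing if and
only if it is bounded as $y\to\infty$}. To see this, note that $|u|$ and
$\norm{\tau(n_x)^{-1}u}$ agree up to factors $O(y^\mu)$. Outgoing solutions are
therefore bounded, by \eqref{e:decay} and the choice of $s_0$. Conversely, the inverse
of the second solution in each pair is $o(y^{-\mu})$, so that solution cannot occur if
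$u_\xi=O(y^\mu)$.

\subsection{The resolvent and its poles}
Fix smooth functions $\tilde\chi$ and $\chi$ of $y$ in the cusps, which rise from $0$
to $1$ on $[2,3]$ and on $[4,5]$ respectively, and are constant on either side of
these intervals. Extend them by zero to $X$.

\begin{lem}\label{l:cont}
For each $Y\geq6$, the operator $R_s:L^2(X_Y)\to H^2_{\rm loc}(X)$ continues
meromorphically to $\Omega$. Away from its poles, $\lap_sR_sf=f$ and $R_sf$ is
$s$-outgoing.
\end{lem}
\begin{proof}
For $f\in L^2(X_Y)$ let $v=R_{s_0}f$. Then
$\tilde f=\lap_{s_0}(\chi v)=\chi f+[\lap,\chi]v$ is supported in $4\leq y\leq Y$. Set
$P_sf=(1-\chi)v+\tilde\chi R_s^\infty\tilde f$. We have $\lap_sP_s=1+B_s$, where
\[
B_sf=\big(s_0(n-s_0)-s(n-s)\big)(1-\chi)v+[\lap,\tilde\chi]R^\infty_s\tilde f.
\]
By Lemma \ref{l:cusp}, elliptic regularity and Rellich's theorem, $B_s$ is a
holomorphic family of compact operators on $L^2(X_Y)$ for $s\in\Omega$.

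Apply the uniqueness in Lemma \ref{l:R} to smooth $f$, which are dense. It gives
$R^\infty_{s_0}\tilde f=\chi v$, which vanishes for $y\leq4$, so $B_{s_0}=0$. It also
gives $P_s=R_s(1+B_s)$ for $\Re(s)\geq s_0$. By the analytic Fredholm theorem,
$P_s(1+B_s)^{-1}$ is the required continuation. The last two assertions hold for
$\Re(s)>s_0$, and hence for all $s$.
\end{proof}

Call a point of $\Omega$ a \emph{resonance} if it is a pole of $R_s$ for some $Y$.

\begin{lem}\label{l:res}
There is a bounded holomorphic function $\Phi\not\equiv0$ on $\Re(s)>s_0$ such that
$\Phi(s)=0$ whenever $n-s$ is a resonance.
\end{lem}
\begin{proof}
In each cusp, the constant term $u_0(y)$ of a section is fixed by the rotation parts
of $\G_\infty$, and these commute with $A_0$. Let $V_0$ be the direct sum over the
cusps of the corresponding fixed subspaces of $V$. For $c\in V_0$, the function
$e_sc=\tau(n_x)k_0(n-s,y)c$ is a section over the cusps annihilated by $\lap_s$. Hence
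\[
E_sc=\chi e_sc-R_s[\lap,\chi]e_sc
\]
is annihilated by $\lap_s$ on all of $X$. For $y\geq5$ its nonconstant Fourier modes
are outgoing, and its constant term is
\[
k_0(n-s,y)c+k_0(s,y)C(s)c,\qquad C(s)\in\mathrm{End}(V_0).
\]
The matrix $C(s)$ is meromorphic on $\Omega$ and holomorphic on $\Re(s)>s_0$. In that
half plane $[\lap,\chi]e_s=O(|s|5^{\Re(s)})$ and $k_0(s,5)^{-1}=O(5^{\Re(s)})$, so
evaluating at $y=5$ and using Lemma \ref{l:R} gives
$C(s)=O(|s|^{\rho+1}25^{\Re(s)})$. Thus $\Phi(s)=\det(s^{-d}25^{-s}C(s))$ is bounded.
(If $V_0=0$ then $\Phi=1$.)

Let $s\in\Omega$ with $\Re(s)>s_0$. Suppose that $\lap_su=0$ on $X$, that the
nonconstant modes of $u$ are outgoing, and that $u_0=k_0(n-s,y)c+k_0(s,y)c'$. Then
$u-E_sc$ is $s$-outgoing, hence bounded, hence zero. So
\begin{equation}\label{e:unique}
u=E_sc\qquad\text{and}\qquad c'=C(s)c.
\end{equation}
Recall that for nonconstant modes, being outgoing for $s$ and for $n-s$ is the same.
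Applying \eqref{e:unique} to the solutions $E_{n-s}c$, for generic $s$, gives
$C(s)C(n-s)=1$. Therefore $\Phi\not\equiv0$.

If $n-s$ is a resonance, choose $f$ for which the continued resolvent applied to $f$
has a pole there. The leading Laurent coefficient is a nonzero $(n-s)$-outgoing
solution $u$. For this $u$ we have $c'=0$, so \eqref{e:unique} gives $c\neq0$ and
$C(s)c=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:W}}
Fix a disc $\mathcal D=\{|s|<D\}$ with $D>s_0$, and take $Y\geq6$ so that
\eqref{e:decay} holds on it. First let $\Re(s)>s_0$. For hyperbolic $\gamma$ in normal
form, the centralizer has fundamental domain $1\leq y<e^{\ell^0_\gamma}$. The
substitution $x\mapsto x-e^{\ell_\gamma}m_\gamma x$ and \eqref{e:horo} give
\[
\int_{1\leq y<e^{\ell^0_\gamma}}Q_s(z,\gamma z)\,dz
=\frac{\ell^0_\gamma e^{-s\ell_\gamma}}{(2s-n)\det(1-e^{-\ell_\gamma}m_\gamma)}.
\]
Consequently, with the last two terms summed over the cusps,
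\begin{equation}\label{e:three}
\begin{split}
\frac{W_\G(\tau,s)}{2s-n}={}&\int_{X_Y}\tr(R_s-Q_s)(z,z)\,dz\\
&+\int_{\G_\infty\bs\{y>Y\}}\tr(R_s-R_s^\infty)(z,z)\,dz\\
&-\int_{\G_\infty\bs\{y<Y\}}\tr(R^\infty_s-Q_s)(z,z)\,dz.
\end{split}
\end{equation}
Indeed, the first two integrals count each hyperbolic element at every point, and each
parabolic element at the points outside its own horoball. The parabolic part unfolds
to the third integral. That integral converges absolutely by \eqref{e:Q1}. So does the
hyperbolic part, since there are $O(e^{nT})$ classes with $\ell_\gamma\leq T$ and
$\tr\tau(\gamma)\ll e^{\mu\ell_\gamma}$. We now continue the three integrals to
$\Omega\cap\mathcal D$, using Lemma \ref{l:cont} on $X_{Y+1}$.

Near the diagonal, the distribution $R_s(z,w)-Q_s(z,w)$ is annihilated by $\lap_s$ in
each variable. This holds for $\Re(s)>s_0$ and hence for all $s$. The sum of these two
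operators is elliptic in $(z,w)$. So the kernel is smooth, and it is meromorphic in $s$
with values in $C^\infty$, with poles only at resonances. This continues the first
integral. The same reasoning applies to $R_s-R_s^\infty$ for $1<y,y'<Y+1$.

For the second integral, let $r_\xi(y,y')$ be the coefficient of $e^{i\xi\cdot(x-x')}$
in the Fourier series of $\tau(n_x)^{-1}(R_s-R_s^\infty)(z,w)\tau(n_{x'})$, which is
periodic in both $x$ and $x'$. Let $\Re(s)>s_0$ and $y,y'\geq Y$. Then $r_\xi$ solves
\eqref{e:ode} in $y$, and also in $y'$ with $A_\xi$ acting on the right. The sum
\[
\sum_{\gamma\notin\G_\infty}Q_{s_0}(z,\gamma w)e^{\mu\dist(z,\gamma w)}
\]
stays bounded when one variable goes up the cusp and the other stays in a compact set.
This is because the distances are at least $\log Y$, and only $O(e^{nt})$ of them are
less than $t$. So the kernel is bounded, hence outgoing, in each variable, and
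$r_\xi(y,y')=J_\xi(y)r_\xi(Y,Y)J_\xi(y')$, where $J_0$ is defined by the same formula
as the other $J_\xi$. The second integral is therefore
\[
\vol(\G_\infty\bs\R^n)\sum_\xi
\tr\Big(r_\xi(Y,Y)\int_Y^\infty J_\xi(y)^2\frac{dy}{y^{n+1}}\Big).
\]
The $r_\xi(Y,Y)$ are Fourier coefficients of a smooth kernel that we have already
continued, so they decrease rapidly. For $\xi\neq0$ the integrals are holomorphic and
uniformly bounded on $\mathcal D$ by \eqref{e:decay}. For $\xi=0$ we integrate
finitely many powers $y^{n-2s+2j-1}$, which produces poles only in $\frac12\Z$.

For the third integral, apply Lemma \ref{l:cusp} to boxes so small that $S=\{1\}$. The
integral becomes $\int_0^Yy^{2s-n-1}f_s(y)\,dy$, with $f_s\in C^\infty[0,Y]$
holomorphic in $s\in\Omega$. Taylor expansion of $f_s$ at $0$ continues it
holomorphically to $\Omega$.

Since $D$ was arbitrary, $W_\G(\tau,s)$ is meromorphic on $\Omega$ and its poles are
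resonances. If $s_1-a$ is a pole and $a$ is large, then $\Phi(n-s_1+a)=0$ by Lemma
\ref{l:res}. The zeroes $\eta$ of a bounded nonzero holomorphic function on
$\Re(s)>s_0$ satisfy the Blaschke condition
$\sum(\Re(\eta)-s_0)/(1+|\eta|^2)<\infty$. Hence $\sum1/a<\infty$. This proves the
proposition and completes the proof of Theorem \ref{t:1}. \qed

\section{Poles of Eisenstein series}
We turn to Theorem \ref{t:2}, where $\alpha_1=n-\frac{n}{2d}$. We write
$s=\sigma+it$.

\subsection{A mean square estimate}
\begin{lem}\label{l:mean}
Let $L(s)=\sum a_j\lambda_j^{-s}$, with $a_j\geq0$ and $\inf\lambda_j>0$, converge for
$\sigma>n$. Suppose that it is holomorphic on $\sigma\geq\rho$ apart from finitely many
simple poles $\sigma_l\in(\rho,n]$, and that $L(s)\ll|t|^\rho$ for
$\rho\leq\sigma\leq n+1$ and $|t|\geq1$. Then for $T\geq1$ and $\alpha>\alpha_1$ in a
bounded range,
\[
\frac1T\int_1^T|L(\alpha+it)|^2dt\ll(\alpha-\alpha_1)^{-2}.
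\]
\end{lem}
\begin{proof}
After rescaling, $\lambda_j\geq1$. Choose $0\leq\psi\in C_c^\infty(-1,1)$ with
$\sum_{k\in\Z}\psi(u-k)=1$. Then $\Psi(w)=\int\psi(u)e^{wu}du$ decreases rapidly in
vertical strips and vanishes on $2\pi i\Z\setminus\{0\}$. For $k\geq0$ let
\[
L_k(s)=\sum_j\frac{a_j\psi(\log\lambda_j-k)}{\lambda_j^{s}}
=\frac1{2\pi i}\int_{\Re(w)=n+1}L(w)e^{k(w-s)}\Psi(w-s)\,dw.
\]
Moving the contour to $\Re(w)=\rho$ gives $L_k=M_k+H_k$, where
\[
M_k(s)=\sum_lb_le^{k(\sigma_l-s)}\Psi(\sigma_l-s),\qquad
H_k(s)\ll e^{-k(\sigma-\rho)}(1+|t|)^\rho,
\]
and the $b_l$ are the residues of $L$. Summing over $k$ for $\sigma>n$ and continuing
to $\sigma>\rho$, we get
\begin{equation}\label{e:L}
L(s)=\sum_l\frac{b_l\Psi(\sigma_l-s)}{1-e^{\sigma_l-s}}+\sum_{k\geq0}H_k(s).
\end{equation}
The first sum is bounded for $|t|\geq1$, thanks to the zeroes of $\Psi$.

Put $\norm f_T^2=\frac1T\int_{-T}^T|f(\alpha+it)|^2dt$, $\delta=\alpha-\alpha_1$ and
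$U=e^{kn/d}$. Then
\begin{align*}
\norm{H_k}_T&\ll e^{-k(\alpha-\rho)}U^\rho=e^{-k\delta} &&(1\leq T\leq U),\\
\norm{M_k}_T&\ll e^{k(n-\alpha)}U^{-1/2}=e^{-k\delta} &&(T\geq U).
\end{align*}
In particular $\norm{L_k}_U\ll e^{-k\delta}$. We now use the majorant principle (see
\cite[Chapter 7]{Montgomery}). The coefficients of $L_k$ and the Fourier transform of
$(1-|t|/U)_+$ are nonnegative, so
\[
\int(1-|t-t_0|/U)_+\,|L_k(\alpha+it)|^2dt
\]
is largest at $t_0=0$. Covering $[-T,T]$ by intervals of length $U$ gives
$\norm{L_k}_T\ll\norm{L_k}_U$ for $T\geq U$. Hence $\norm{H_k}_T\ll e^{-k\delta}$ for
every $T\geq1$, and we conclude by summing over $k$ in \eqref{e:L}.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}
Let $y_i$ be the height at the $i$th cusp and $\G_i$ its stabilizer. The scattering
coefficient $\phi_{ij}(s)$ is the coefficient of $y_j^{n-s}$ in the constant term of
$\sum_{\G_i\bs\G}y_i(\gamma z)^s$ at the $j$th cusp. As in \cite{Selberg,Kelmer}, we
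start from the following classical facts (see \cite{Muller83} and the appendix of
\cite{Bon}). The $\phi_{ij}$ are holomorphic on $\sigma\geq\rho$ except for finitely
many simple poles in $(\rho,n]$, and $|\varphi(\rho+it)|=1$. By the Maass--Selberg
relations, the $\phi_{ij}$ are bounded for $\rho\leq\sigma\leq n+1$ and $|t|\geq1$.

If $g\in G$ does not fix $\infty$, then $y(gz)=y/(\lambda|z-g^{-1}\infty|^2)$ for some
$\lambda>0$. Also
\[
\int_{\R^n}\frac{y^s\,dx}{(y^2+|x|^2)^{s}}
=\pi^\rho\frac{\Gamma(s-\rho)}{\Gamma(s)}y^{n-s}.
\]
Unfolding the constant term therefore gives
$\phi_{ij}(s)=\frac{\Gamma(s-\rho)}{\Gamma(s)}L_{ij}(s)$, where $L_{ij}$ is a positive
multiple of a sum $\sum\lambda^{-s}$ converging for $\sigma>n$. By Stirling's formula,
Lemma \ref{l:mean} applies to $L_{ij}$.

Let $L^*$ be the real Dirichlet series $\det(L_{ij})$ divided by its leading term. It
has the same zeroes as $\varphi$ in $\sigma>\rho$, and $L^*(s)\ll|t|^{\kappa\rho}$ for
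$\sigma\geq\rho$ and $|t|\geq1$. Since $L^*=1+O(e^{-c\sigma})$ as $\sigma\to\infty$, we
have $|L^*-1|\leq\frac12$ on some half plane $\sigma\geq\sigma_*>n$, which bounds the
real parts of the zeroes. By continuity we may assume that $T$ is not the ordinate of
a zero. Littlewood's formula \cite[\S9.9]{Titchmarsh} gives, for
$\rho\leq\alpha\leq\sigma_*$,
\[
N(\alpha,T)=\frac1{2\pi}\int_{-T}^T\log|L^*(\alpha+it)|\,dt
+\frac1\pi\int_\alpha^\infty\arg L^*(\sigma+iT)\,d\sigma+O(1).
\]

The second integral is $O(\log T)$, even for $\alpha=\rho$. To see this, apply Jensen's
formula to $L^*(z+iT)+L^*(z-iT)$ on the disc $|z-\sigma_*|\leq\sigma_*-\rho$. It shows
that the zeroes $x\in(\rho,\sigma_*)$ of $\Re L^*(x+iT)$ satisfy
\[
\sum_x(x-\rho)\ll\sum_x\log\frac{\sigma_*-\rho}{\sigma_*-x}\ll\log T.
\]
Now integrate $|\arg L^*(\sigma+iT)|\leq\pi(1+\#\{x\geq\sigma\})$ over
$(\rho,\sigma_*)$. The range $\sigma\geq\sigma_*$ contributes $O(1)$.

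On the critical line, Stirling's formula gives
$\log|L^*(\rho+it)|=\kappa\rho\log|t|+c_\G+O(1/|t|)$ for $|t|\geq1$, and (1) follows by
integration. For (2), Hadamard's inequality gives
$|L^*|\ll(\sum|L_{ij}|^2)^{\kappa/2}$ when $\rho\leq\sigma\leq\sigma_*$. By Lemma
\ref{l:mean} and the concavity of the logarithm, the first integral, and hence
$N(\alpha,T)$, is at most $O(T\log(2+\frac1{\alpha-\alpha_1}))$ for $\alpha>\alpha_1$.
Finally, since $\alpha_1>\rho$, part (1) shows that only $O(T\log T)$ zeroes have
$\beta>\alpha_1$ and $|\gamma|<T$. Thus for every $\alpha\geq\alpha_1$,
\[
N(\alpha,T)\leq N(\alpha_1,T)\leq N\big(\alpha_1+\tfrac1{\log T},T\big)+O(T)
\ll T\log\log T.
\]
This completes the proof. \qed

\end{document}
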